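\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Attractors and fixed points of the projective evolute map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
The projective evolute of a polygon is formed by the projective normals to its sides. Arnold, Schwartz and Tabachnikov worked out the resulting dynamics for pentagons, and conjectured that among hexagons the axis aligned ones form a global attractor. We disprove this: an open set of hexagons converges to a one-parameter family of other limits. We also prove the local form of the conjecture. Most hexagons near the axis aligned ones converge to them doubly exponentially and become equidistributed among them.

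For any number of sides, we show that the polygons projectively equivalent to their evolutes are governed by an integrable recurrence and obey a porism of Poncelet type. We construct a two-parameter family of such $n$-gons for every even $n\ge 6$.
\end{abstract}

\section{Introduction}

Let $V_1,V_2,V_3,V_4$ be consecutive vertices of a polygon $P$ in the real projective plane. The {\it projective normal\/} to the side $V_2V_3$ is the line joining $V_1V_2\cap V_3V_4$ to $V_1V_3\cap V_2V_4$. Replacing each side by its normal, and keeping its label, we get the {\it projective evolute\/} $T(P)$ of \cite{AST}. This defines a rational self-map $T$ of the space $M_n$ of projective classes of labeled $n$-gons.

A polygon is {\it axis aligned\/} if horizontal and vertical sides alternate. The classes of axis aligned hexagons form an invariant surface $\Omega_6$ in the $4$-dimensional space $M_6$. In \cite[\S 4]{AST} it is conjectured that the axis aligned polygons form a global attractor for $T$, and hexagons are the case where the experimental evidence is strongest. Our main result is that the conjecture fails for hexagons, even if one discards a set of measure zero. Let $P_c$ be the hexagon with vertices
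$$(-1,0),\quad (1,0),\quad (1,1),\quad (-c,0),\quad (c,0),\quad (-1,1).$$

\begin{theorem}\label{one}
There are an open set $U\subset M_6$, on which $T$ is defined and $T(U)\subset U$, and an analytic submersion $c$ of $U$ onto the interval $(7/2,4)$, such that $T^m(P)$ converges exponentially fast to $P_{c(P)}$ for every $P\in U$. In particular, no orbit in $U$ accumulates on $\Omega_6$.
\end{theorem}

Two opposite sides of $P_c$ lie on one line. However, neither triple of alternate sides is concurrent, so $P_c$ has a neighborhood disjoint from $\Omega_6$.

The next result accounts for the experiments. We use coordinates $(\theta,\rho)\in(\R/\pi\Z)^2\times\R^2$, defined in \S\ref{torus}, in which $\Omega_6$ is the torus $\rho=0$ with six circles removed.

\begin{theorem}\label{two}
On $\Omega_6$ the map $T$ is $\theta\mapsto-2\theta$. There is an $\epsilon>0$ with the following property. For small $r$, all but a fraction $O(r^\epsilon)$ of the hexagons with $|\rho|\le r$ have well-defined orbits $(\theta_m,\rho_m)$ such that
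$$|\rho_m|\le r^{(3/2)^m}$$
and $\theta_m$ is equidistributed in the torus.
\end{theorem}

So the torus is an attractor in the sense of Milnor \cite{M}, and its Haar measure is a physical measure. Also, almost every orbit in $\Omega_6$ is dense in $\Omega_6$, as was expected in \cite{AST}.

We found the hexagons $P_c$ by following fixed points of $T$ until they degenerate. The fixed points have a structure of their own, for every $n$. Call $P$ {\it self-evolute\/} if one projective transformation carries each side of $P$ to its normal. The word {\it nonspecial\/} below refers to an open condition stated in \S\ref{rec}.

\begin{theorem}\label{three}
Let $P$ be a nonspecial self-evolute $n$-gon. Its projective invariants, read off side by side, obey a birational recurrence in two variables which has a first integral with biquadratic level curves. Unless $P$ lies at a singular point of its level curve, all but finitely many real points of the irreducible component through $P$ also give closed self-evolute $n$-gons.
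\end{theorem}

The recurrence is Equation \ref{QRT} and the integral is Equation \ref{H}.

\begin{theorem}\label{four}
For every even $n\ge6$ there is a two-parameter family of projective classes of real self-evolute $n$-gons. They are circumscribed about a circle, and are given by Jacobi elliptic functions in Equation \ref{family}.
\end{theorem}

The closest earlier work is \cite{AST}, where $T^2$ on pentagons is shown to be multiplication by $-4$ along a pencil of elliptic curves. That paper also found that $T$ splits on $\Omega_6$ into two maps of degree $2$. Basins of positive measure for invariant elliptic curves, as studied in \cite{BDM} and \cite{Ta}, are the model for Theorem \ref{two}. In our case the map is not defined at all points of the invariant torus. Theorems \ref{three} and \ref{four} are projective counterparts of the classical fact that hypocycloids are similar to their evolutes; see \cite{AFITT}, which also has a discrete Euclidean version. They also parallel Izosimov's theorem \cite{I} that a convex polygon equivalent to its pentagram image is Poncelet. Like him, we turn a fixed point condition into a pair of compatible linear recurrences.

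In \S 2 we find a formula for $T$ and expand it near $P_c$ and near $\Omega_6$. In \S 3 we deduce Theorems \ref{one} and \ref{two}. In \S 4, which uses only Lemma \ref{normal}, we prove Theorems \ref{three} and \ref{four}. We do not determine the fate of almost every hexagon, and we do not settle the conjecture for octagons.

\section{Algebraic Structure}

\subsection{A Formula for the Map}

We describe a polygon by its sides, and a side by a linear form $\ell_i$ on $\R^3$. Call the polygon {\it generic\/} if every four consecutive sides are in general position. We write $\ell_i'$ for the normal to $\ell_i$.

\begin{lemma}\label{normal}
For a generic polygon, let $p_i$ be the value of $\ell_i/\ell_{i-1}$ at the vertex $\ell_{i+1}\cap\ell_{i+2}$, and let $q_i$ be the value of $\ell_i/\ell_{i+1}$ at the vertex $\ell_{i-2}\cap\ell_{i-1}$. Then
$$\ell_i'=p_i\ell_{i-1}-q_i\ell_{i+1}.$$
\end{lemma}

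\startproof
The two diagonals used in the construction are $\ell_i-p_i\ell_{i-1}$ and $\ell_i-q_i\ell_{i+1}$. Their difference vanishes at their intersection, and it also vanishes at $\ell_{i-1}\cap\ell_{i+1}$.
\endproof

Name the sides of a hexagon, in order, $x_1,y_3,x_2,y_1,x_3,y_2$, so that $x_k$ is opposite to $y_k$. When $x_1,x_2,x_3$ are independent, write $y_i=\sum g_{ij}x_j$. The projective class is the matrix $g$ up to scaling of rows and columns. Let $h$ be the adjugate of $g$.

\begin{lemma}\label{hex}
Suppose that the six sides are in general position. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ we have, up to scale,
$$y_k'=\frac{g_{jk}}{h_{ii}}\,x_i-\frac{g_{ik}}{h_{jj}}\,x_j,\qquad
x_k'=\frac{h_{jk}}{g_{ii}}\,y_i-\frac{h_{ik}}{g_{jj}}\,y_j.$$
\end{lemma}

\startproof
The sides $y_j,x_i,y_k,x_j,y_i$ are consecutive. At $x_j\cap y_i$ we have $g_{ii}x_i+g_{ik}x_k=0$, so $y_k/x_i=-h_{jj}/g_{ik}$. Likewise $y_k/x_j=-h_{ii}/g_{jk}$ at $y_j\cap x_i$. Lemma \ref{normal} gives the first formula. Exchanging $x$ and $y$ gives the second.
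\endproof

\subsection{The Map near $P_c$}

For $0<\lambda<1$, consider the hexagons with
\begin{equation}\label{chart}
g=\begin{pmatrix}1&\lambda&1+at\\ \lambda&1&1-at\\ t+bt^2&-t+bt^2&1\end{pmatrix}.
\end{equation}
When $t=0$ this is $P_c$ with $c=(1+\lambda)/(1-\lambda)$. To see this, use the affine coordinates $(x_1-x_2,-x_3)/(x_1+x_2)$.

Every matrix near the one for $t=0$ can be scaled to a unique matrix with $g_{ii}=1$, $g_{12}=g_{21}>0$ and $g_{13}+g_{23}=2$, and this normalization is analytic. Hence $(\lambda,t,a,b)$ are coordinates on an open subset of $M_6$ when $t\ne0$ is small. These hexagons have their sides in general position, because all minors of $g$ are nonzero. The hyperplane $t=0$ is the exceptional set of a weighted blow-up of the curve $\{P_c\}$.

Put
$$A=\frac a{(1-\lambda)^2},\qquad \beta=\frac{2\lambda^2}{1-\lambda^2}=\frac{(c-1)^2}{2c},$$
and replace $a,b$ by the coordinates
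\begin{equation}\label{SB}
S=\frac{4\lambda^2A-\lambda}{1+\lambda},\qquad
B=\frac\lambda{1-\lambda}+\frac{4\lambda^2b}{(1+\lambda)(1-\lambda^2)}.
\end{equation}

\begin{lemma}\label{blowup}
In the coordinates $(\lambda,t,S,B)$, the map $T$ extends analytically to the points with $t=0$ and $S\ne0$. It has the form
$$\lambda'=\lambda+O(t),\qquad t'=St+O(t^2),\qquad (S',B')=F_\beta(S,B)+O(t),$$
where
\begin{equation}\label{F}
F_\beta(S,B)=\bigg(\beta+\frac12+\frac{4-2\beta-3B}{2S},\ \ -\frac12+\frac{4+2\beta-B}{2S}-\frac\beta{S^2}\bigg).
\end{equation}
\end{lemma}

\startproof
Put $r=(1-\lambda)/(1+\lambda)$ and $\kappa=(1-\lambda^2)/\lambda$. Write $(c_1,c_2,c_3)$ for the line $\sum c_ix_i$. In the homogeneous coordinates
$$[\xi:\eta:\zeta]=[c_1-c_2:-2(1+\lambda)c_3:c_1+c_2],$$
the hexagon in Equation \ref{chart} has the normal form
\begin{equation}\label{nf}
\begin{aligned}
x_{1,2}&=[\pm1:0:1],& x_3&=[0:1:0],\\
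y_{1,2}&=[\pm r:-2\mp2at:1],\qquad& y_3&=[t:-1-\lambda:bt^2].
\end{aligned}
\end{equation}
We compute the normals and then bring them back to this form.

Changing the sign of $t$ exchanges the indices $1$ and $2$. Up to this symmetry the entries of $h$ are
\begin{gather*}
h_{11}=1+t+O(t^2),\qquad h_{21}=-\lambda+t+O(t^2),\qquad h_{33}=1-\lambda^2,\\
h_{13}=\lambda-1-(1+\lambda)at,\qquad h_{31}=-(1+\lambda)t-(1-\lambda)bt^2.
\end{gather*}
Lemma \ref{hex} gives the following, with relative error $O(t^2)$ in each entry.
\begin{align*}
x_1'&=\big(-\lambda^2t+(\lambda^2b-1)t^2,\ -(1+2\lambda)t+(2\lambda b-b+1)t^2,\ \lambda-(2+\lambda)t\big),\\
y_1'&=\big(0,\ t+(b+1)t^2,\ -1/\kappa\big),\\
x_3'&=\big((1+\lambda)^2at-(1-\lambda)^2,\ (1+\lambda)^2at+(1-\lambda)^2,\ 4\lambda at\big),\\
y_3'&=\big(1-(a+1)t,\ -1-(a+1)t,\ 0\big).
\end{align*}
The formula for $x_3'$ is exact. Four of the six normals tend to the line $x_3$. To separate them we now use the coordinates
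$$[\xi:\eta:\zeta]=\Big[-\frac{\lambda(c_1+c_2)}{(1+\lambda)^2}:c_1-c_2:tc_3\Big].$$
In these coordinates all six normals are analytic at $t=0$. They are
\begin{align*}
x'_{1,2}&=[\pm1+\xi_1t:\kappa+2\pm\eta_1t:1]+O(t^2),\\
y'_{1,2}&=[\pm r+r(b+1)t:\kappa\pm\kappa(b+1)t:1]+O(t^2),\\
x_3'&=[\lambda At:1:-2\lambda At^2],\\
y_3'&=[\lambda(1+\lambda)^{-2}(a+1)t+O(t^2):1:0],
\end{align*}
where
$$\xi_1=\frac{2+\lambda}\lambda+\frac{1-2\lambda-\lambda^2}{(1+\lambda)^2}\,b,\qquad
\eta_1=\frac{(1+\lambda)^2(2-\lambda)}{\lambda^2}+\frac{(1-\lambda)^2}\lambda\,b.$$
We make three linear changes.

\begin{enumerate}
\item Replace $(\xi,\zeta)$ by $(\xi-\lambda At\eta,\ \zeta+2\lambda At^2\eta)$. This puts $x_3'$ at $[0:1:0]$.
\item Replace $(\xi,\zeta)$ by $(\xi-\alpha t\zeta,\ \zeta+\gamma t\xi)$, where
$$\alpha+\gamma=\xi_1-\lambda A(\kappa+2),\qquad \alpha+\gamma r^2=r(b+1)-\lambda A\kappa.$$
Up to $O(t^2)$, this makes $\xi/\zeta$ equal to $\pm1$ on $x'_{1,2}$ and to $\pm r$ on $y'_{1,2}$. Solving for $\gamma$, we get
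$$2\gamma=\frac{(1+\lambda)(1+\lambda+\lambda^2)}{\lambda^2}-b-(1+\lambda)^2A.$$
\item Subtract $(\kappa+2)\zeta+(\eta_1-\gamma(\kappa+2))t\xi$ from $\eta$. Up to $O(t^2)$, this makes $\eta/\zeta$ equal to $0$ on $x'_{1,2}$ and to $-2\mp(r\eta_1-\kappa(b+1)-2r\gamma)t$ on $y'_{1,2}$.
\end{enumerate}
The five lines other than $y_3'$ are now in the normal form up to $O(t^2)$, and
$$y_3'=\big[St+O(t^2):-1-\lambda:(\gamma S-2\lambda(1+\lambda)A)t^2+O(t^3)\big].$$
The remaining correction depends analytically on those five lines. It is $I+O(t^2)$ and fixes $[0:1:0]$, so it changes the first and last entries of $y_3'$ by $O(t^3)$. Comparing with Equation \ref{nf}, we find that $\lambda'$, $t'$, $a't'$, $b't'^2$ are analytic, that $\lambda'$ and $t'$ are as claimed, and that
\begin{align*}
a't'&=\frac r2\Big((1+\lambda)^2A-3b+\frac{(1+\lambda)(1-\lambda-3\lambda^2)}{\lambda^2}\Big)t+O(t^2),\\
b't'^2&=\big(\gamma S-2\lambda(1+\lambda)A\big)t^2+O(t^3).
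\end{align*}
Since $S\ne0$, the functions $a'$ and $b'$ are analytic too. Substituting their values at $t=0$ into Equation \ref{SB} gives Equation \ref{F}.
\endproof

\subsection{The Map near $\Omega_6$}\label{torus}

When $x_1,x_2,y_1,y_2$ are in general position and the other two sides are general, there are unique affine coordinates $(X,Y)$ in which the sides are
\begin{align*}
x_1&=X,& x_2&=X-1,& x_3&=X-a-\rho^{(1)}Y,\\
y_1&=Y,& y_2&=Y-1,& y_3&=Y-b-\rho^{(2)}X.
\end{align*}
(These $a,b$ are unrelated to the previous ones.) Let $\phi\in\R/\pi\Z$ be the angle for which the triple $(0,1,a)$ is affinely equivalent to the triple
$$a_k=\cos(\phi+2\pi k/3),\qquad k=1,2,3.$$
Then $a$ is a M\"obius function of $\tan\phi$. Define $\psi$ and $b_k$ from $b$ in the same way. Our coordinates are $\theta=(\phi,\psi)$ and $\rho=(\rho^{(1)},\rho^{(2)})$. The surface $\Omega_6$ is given by $\rho=0$ and $a,b\notin\{0,1,\infty\}$.

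\begin{lemma}\label{super}
Near a general point of $\Omega_6$ the map $T$ is regular, and
$$T(\theta,\rho)=\big(-2\theta+O(|\rho|),\ O(|\rho|^2)\big).$$
\end{lemma}

\startproof
Lemma \ref{normal} gives $y_k'=p_kx_i-q_kx_j$, with coefficients that are regular near $\Omega_6$. On $\Omega_6$ we may take $x_k=X-a_k$ and $y_k=Y-b_k$. Then
\begin{equation}\label{pq}
p_k=\frac{b_i-b_k}{a_j-a_i},\qquad q_k=\frac{b_k-b_j}{a_j-a_i}.
\end{equation}
As $\sum a_k=\sum b_k=0$, the line $y_k'$ is $X=-(\sum a_lb_l)/(3b_k)$. The same holds with $x$ and $y$ exchanged. So the image of a general point lies in our chart, and $T$ is regular there. The triple $(1/b_k)$ is proportional to the triple
$$b_ib_j=\tfrac12\cos(-2\psi+2\pi k/3)-\tfrac14.$$
Hence $\psi'=-2\psi$, and likewise $\phi'=-2\phi$.

Off $\Omega_6$ we use the identity
$$\det(y_1',y_2',y_3')=(p_1p_2p_3-q_1q_2q_3)\det(x_1,x_2,x_3).$$
Both factors vanish on $\Omega_6$, the first by Equation \ref{pq}. The new value of $\rho^{(2)}$ is a regular multiple of this determinant, so it is $O(|\rho|^2)$. The same goes for $\rho^{(1)}$.
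\endproof

\section{The Dynamics}

\subsection{An Attracting Curve}

Here we prove Theorem \ref{one}. By Lemma \ref{blowup}, the parameter $\beta$ is conserved on the hyperplane $t=0$. We are therefore free to tune it.

\begin{lemma}\label{sink}
For $32/39<\beta<6/5$ the map $F_\beta$ has an attracting fixed point $(S,B)$, analytic in $\beta$, with $2/3<S<1$.
\end{lemma}

\startproof
Substitution in Equation \ref{F} shows that $(S,B)$ is fixed when
$$\beta=S+\frac S{2S+3},\qquad B=\frac{S+4}{2S+3}.$$
As $S$ goes from $2/3$ to $1$, the number $\beta$ goes from $32/39$ to $6/5$ with positive derivative. At the fixed point,
$$dF_\beta=\frac1S\begin{pmatrix}\beta+\frac12-S&-\frac32\\[2pt] \beta S^{-2}-B-\frac12&-\frac12\end{pmatrix}.$$
Its trace and determinant are
$$\tr=\frac1{2S+3},\qquad \det=\frac{6-6S-4S^2}{S^3(2S+3)}.$$
Both eigenvalues lie in the open unit disk provided that $\det<1$ and $|\tr|<1+\det$. The first inequality says $2S^4+3S^3+4S^2+6S>6$, which holds for $S\ge2/3$. The second holds because
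$$1+\det-\tr=\frac{2(1-S)^2(S^2+3S+3)}{S^3(2S+3)}>0.$$
This proves the lemma.
\endproof

For $7/2<c<4$ we have $25/28<\beta<9/8$, so Lemma \ref{sink} applies. We get a curve of fixed points $(\lambda,0,S(\lambda),B(\lambda))$ of the extended map. Use the coordinates $(\lambda,v)$, where
$$v=\big(t,\ S-S(\lambda),\ B-B(\lambda)\big),$$
so that the curve is $v=0$. Fix a point $(\lambda_0,0)$ on it. By Lemma \ref{blowup}, the eigenvalues of $\partial v'/\partial v$ there are $S(\lambda_0)$ and those of $dF_\beta$. All three have modulus less than $1$. So for a suitable norm there are constants $\mu<1$ and $C>0$ such that
$$|v'|\le\mu|v|,\qquad |\lambda'-\lambda|\le C|v|$$
on a complex neighborhood of $(\lambda_0,0)$. For small $\delta$ the open set
$$N=\Big\{|\lambda-\lambda_0|+\frac C{1-\mu}|v|<\delta\Big\}$$
is then mapped into itself. On $N$ the iterates converge, uniformly and exponentially fast, to $(\lambda_\infty,0)$. The function $\lambda_\infty$ is holomorphic and equals $\lambda$ when $v=0$. After shrinking $\delta$, it is a submersion, and its real level set through $(\lambda_0,0)$ contains points with $t\ne0$.

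Since $t'=t(S+O(t))$, the condition $t\ne0$ is preserved in $N$ if $\delta$ is small. The real points of $N$ with $t\neq0$ thus form a forward invariant open set of hexagons whose sides are in general position. Along each orbit, $a$ and $b$ stay bounded and $t\to0$. By Equation \ref{chart}, the orbit converges to $P_c$ with $c=(1+\lambda_\infty)/(1-\lambda_\infty)$. We take $\delta$ small enough that $c\in(7/2,4)$, and let $U$ be the union of these sets over all $\lambda_0$. This proves Theorem \ref{one}.

\medskip\noindent
{\bf Remark:} To see the convergence on a computer, start from Equation \ref{chart} with $\lambda^2=11/35$, $S=3/4$, $B=19/18$ and $t$ small. The three contracting eigenvalues are $3/4$ and $(1\pm\sqrt{33})/9$. In the entries of $g$, the set $U$ is a thin horn along the curve $\{P_c\}$, which may be why random experiments missed it.

\subsection{The Attracting Torus}

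Here we prove Theorem \ref{two}. Its first statement is in Lemma \ref{super}. The estimates in that lemma are not uniform, because $T$ has singularities on the torus. We cut the map off near them, on scales that shrink very fast, and show that most orbits never meet the cutoff.

The entries of $\rho'$, and the sines and cosines of $2\phi'$ and $2\psi'$, are quotients of real polynomials in $\rho$ whose coefficients are trigonometric polynomials in $\theta$. By Lemma \ref{super} they have a common denominator whose value $D(\theta)$ at $\rho=0$ is not identically zero. We include factors in this denominator so that the hexagon is generic wherever it is nonzero, and we scale so that $|D|\le1$. There is then a constant $K$ with the following property. In the region $|\rho|<|D(\theta)|/K$ we have
$$T(\theta,\rho)=\big(-2\theta+f(\theta,\rho),\ G(\theta,\rho)\big),$$
and the derivatives of $f$ and $G$ of order at most $3$ are bounded by $K|D|^{-K}$. By Lemma \ref{super}, the functions $f$, $G$ and $\partial G/\partial\rho$ vanish at $\rho=0$.

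Put $r_m=r^{(3/2)^m}$ and $\delta_m=r_m^\alpha$. Choose a smooth function $\omega$ which is $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. Let
$$f_m=\omega(D/\delta_m)f,\qquad G_m=\omega(D/\delta_m)G,\qquad T_m=(-2\theta+f_m,\ G_m).$$
Fix $\alpha>0$ small, and then take $r$ small. Then $f_m$ and $G_m$ are smooth on the whole set $|\rho|\le r_m$, and their derivatives of order at most $3$ are bounded by $r_m^{-1/4}$.

Lift $\theta$ to $\R^2$. If $\Gamma:\R^2\to\R^2$ has $C^1$ norm at most $r_m$, Taylor's theorem gives
$$\|f_m(\theta,\Gamma(\theta))\|_{C^1}=O(r_m^{3/4}),\qquad \|G_m(\theta,\Gamma(\theta))\|_{C^1}=O(r_m^{7/4}).$$
So $\theta\mapsto-2\theta+f_m(\theta,\Gamma(\theta))$ is an expanding diffeomorphism of $\R^2$, and $T_m$ carries the graph of $\Gamma$ to a graph of $C^1$ norm at most $r_m^{3/2}=r_{m+1}$.

Fix $\rho_0$ with $|\rho_0|\le r$, and let $(\theta_m,\rho_m)=T_{m-1}\circ\cdots\circ T_0(\theta,\rho_0)$. By induction,
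$$|\rho_m|\le r_m,\qquad \theta_{m+1}=-2\theta_m+e_m(\theta_m),\qquad \|e_m\|_{C^1}\le r_m^{1/2}.$$
Let $\Phi_m(\theta)=(-2)^{-m}\theta_m$. These maps commute with the lattice translations, and
$$|\Phi_{m+1}-\Phi_m|\le2^{-m-1}r_m^{1/2},\qquad d\Phi_{m+1}=\big(I+O(r_m^{1/2})\big)\,d\Phi_m.$$
So they are diffeomorphisms of the torus, uniformly $C^1$ close to the identity, and they converge in $C^1$ to a diffeomorphism $\Phi$. Moreover
\begin{equation}\label{shadow}
|\theta_m-(-2)^m\Phi(\theta)|\le r_m^{1/2}.
\end{equation}

Since $D$ is a nonzero trigonometric polynomial, the set $\{|D|<\delta\}$ has measure $O(\delta^\sigma)$ for some $\sigma>0$. Multiplication by $-2$ preserves Haar measure. Hence the set of $\theta$ such that $|D(\theta_m)|<2\delta_m$ for some $m$ has measure
$$O\Big(\sum_m\delta_m^\sigma\Big)=O(r^{\alpha\sigma}).$$
For every other $\theta$, the sequence $(\theta_m,\rho_m)$ is a true orbit of $T$. Multiplication by $-2$ is ergodic and $\Phi$ is a diffeomorphism, so Equation \ref{shadow} shows that $\theta_m$ is equidistributed for almost every $\theta$. The estimates are uniform in $\rho_0$, and Theorem \ref{two} follows from Fubini's theorem.

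\section{Polygons with More Sides}

\subsection{A Recurrence}\label{rec}

In this section a polygon is a generic bi-infinite sequence of lines, and an $n$-gon is an $n$-periodic one. The linear relation among four consecutive sides has nonzero coefficients. So we can scale the $\ell_i$, uniquely up to a common factor, so that
\begin{equation}\label{four-term}
p_i\ell_{i-1}-\ell_i+\ell_{i+1}-q_{i+1}\ell_{i+2}=0.
\end{equation}
Evaluating at vertices shows that $p_i$ and $q_i$ are the numbers in Lemma \ref{normal}. With this scaling they form a complete set of projective invariants. Equation \ref{four-term} can be rewritten as
\begin{equation}\label{sum}
\ell_i'+\ell_{i+1}'=(1+p_{i+1})\ell_i-(1+q_i)\ell_{i+1}.
\end{equation}

Suppose that the polygon is self-evolute. Then $\Theta\ell_i=\nu_i\ell_i'$ for an invertible linear map $\Theta$ and nonzero numbers $\nu_i$. Let $\chi(z)=\det(z-\Theta)$, and put
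$$u_i=\nu_i(1+p_{i+1}),\qquad w_i=-\nu_{i+1}(1+q_i).$$
We call the polygon {\it nonspecial\/} if no $u_i$ or $w_i$ is a root of $\chi$.

\begin{lemma}\label{recurrence}
For every self-evolute polygon, $\nu_{i-1}-\nu_{i+1}=\tr\Theta$ and
\begin{equation}\label{QRT}
\begin{aligned}
(u_i-w_i)(u_i-w_{i+1})(u_i-\nu_i)&=\chi(u_i),\\
(w_i-u_{i-1})(w_i-u_i)(w_i+\nu_{i+1})&=\chi(w_i).
\end{aligned}
\end{equation}
Conversely, let $\chi$ be a real monic cubic with $\chi(0)\ne0$, and read $\tr\Theta$ as the sum of its roots. Every real solution of these equations with $\nu_i\chi(u_i)\chi(w_i)\ne0$ for all $i$ comes from a self-evolute polygon.
\end{lemma}

\startproof
Put $f_i=(-1)^i\ell_i/\nu_i$, $L_i=u_i-\nu_i$ and $R_i=w_i+\nu_{i+1}$. Equation \ref{sum} and Lemma \ref{normal} become
\begin{equation}\label{lax}
(\Theta-u_i)f_i=(\Theta-w_i)f_{i+1},\qquad L_{i-1}f_{i-1}+\Theta f_i+R_if_{i+1}=0.
\end{equation}
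These relations give the matrix of $z-\Theta$ in the basis $f_{i-1},f_i,f_{i+1}$. After subtracting the middle row from the other two, we get
\begin{equation}\label{char}
\chi(z)=\det\begin{pmatrix}z-u_{i-1}&w_{i-1}-z&0\\ L_{i-1}&z&R_i\\ 0&u_i-z&z-w_i\end{pmatrix}.
\end{equation}
Our equations come from the coefficient of $z^2$ and the values at $u_{i-1}$ and $w_i$.

For the converse, the hypotheses give $L_i,R_i\ne0$ and $u_i\ne w_i,w_{i+1}$. The two sides of Equation \ref{char} differ by a polynomial of degree at most $1$ with two distinct roots, so they agree. Let $\Theta$ be multiplication by $z$ on the algebra $\R[z]/(\chi)$, and define
\begin{equation}\label{r}
f_0=1,\qquad f_{i+1}=r_if_i,\qquad r_i=\frac{z-u_i}{z-w_i}.
\end{equation}
Equation \ref{char} says that $z+L_{i-1}/r_{i-1}+R_ir_i=0$ in this algebra, so Equation \ref{lax} holds. The span of $f_{i-1},f_i,f_{i+1}$ is the unit $f_i$ times the span of $(z-u_{i-1})^{-1},1,(z-w_i)^{-1}$, and this is the whole algebra. Reversing the first step of the proof, we recover Equation \ref{four-term}, with nonzero coefficients, and the relation $\Theta\ell_i=\nu_i\ell_i'$.
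\endproof

\subsection{The Invariant Curves}

Here we prove Theorem \ref{three}. For an $n$-gon the sequences $p_i,q_i,\nu_i$ are $n$-periodic. Lemma \ref{recurrence} then forces $\tr\Theta=0$ and $\nu_{i+2}=\nu_i$. Write $\chi(z)=z^3+c_1z+c_0$. We view Equation \ref{QRT} as a birational map $(u_i,w_i)\mapsto(u_{i+1},w_{i+1})$, by solving first for $w_{i+1}$ and then for $u_{i+1}$. Define
\begin{equation}\label{H}
H(u,w;\alpha,\beta)=\frac{(uw+c_1)(uw+\beta u-\alpha w)+c_0(u+\beta-\alpha)}{u-w}.
\end{equation}

\begin{lemma}\label{integral}
The function $H_i=H(u_i,w_i;\nu_i,\nu_{i+1})$ and the area form $du_i\wedge dw_i/(u_i-w_i)$ do not depend on $i$.
\end{lemma}

\startproof
Each half of a step fixes one variable and replaces $u-w$ by its reciprocal times a function of that variable. So each half changes the sign of the form. Next, division by $u-w$ gives two expressions for $H$:
\begin{align*}
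H&=\frac{(u+\beta-\alpha)\chi(u)}{u-w}-u(u-\alpha)(u+w+\beta)-(\alpha\beta+c_1)u+\alpha c_1\\
&=\frac{(w+\beta-\alpha)\chi(w)}{u-w}+w(w+\beta)(u+w-\alpha)+(\alpha\beta+c_1)w+\beta c_1+c_0.
\end{align*}
Now let $(u,w,\alpha,\beta)=(u_i,w_{i+1},\nu_i,\nu_{i+1})$. By Equation \ref{QRT},
$$w_i=u-\frac{\chi(u)}{(u-\alpha)(u-w)},\qquad u_{i+1}=w+\frac{\chi(w)}{(w+\alpha)(u-w)}.$$
Use the first expression for $H(u,w_i;\alpha,\beta)$ and the second for $H(u_{i+1},w;\beta,\alpha)$. Both reduce to $H(u,w;\alpha,\alpha)+(\alpha-\beta)(uw+\alpha u-\alpha w)$.
\endproof

Thus the recurrence is an integrable map of the kind studied in \cite{QRT}. Let $H_*$ be the value of the integral on our nonspecial $n$-gon $P$. The level curve at step $i$ is the biquadratic
$$N(u,w)=(u-w)\big(H(u,w;\nu_i,\nu_{i+1})-H_*\big)=0.$$
On it, the Hamiltonian vector field of $H$ is $(\dot u,\dot w)=(N_w,-N_u)$. Each step is a local isomorphism near the data of $P$, and by Lemma \ref{integral} it respects these vector fields. The $n$-step map fixes the point $P$ and commutes with the flow, so it fixes the flow line through $P$. At a smooth point the vector field is nonzero. Hence the $n$-step map is the identity on the irreducible component $C$ through $P$.

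So all but finitely many points of $C$ give $n$-periodic nonspecial solutions of Equation \ref{QRT}. By Equation \ref{r}, the corresponding polygon closes up exactly when
$$M=r_0r_1\cdots r_{n-1}\in\C[z]/(\chi)$$
is a scalar. This is the case at $P$. The next lemma shows that it remains so along the flow line, and hence on all of $C$. This proves Theorem \ref{three}.

\begin{lemma}
Along the flow, $\dot M/M$ is a scalar.
\end{lemma}

\startproof
Fix $i$ and drop it from the notation. We have
$$\frac{\dot r}r=-\frac{N_u\,(z-u)+N_w\,(z-w)}{(z-u)(z-w)}.$$
Also $N(u,w)=0$, and $N(z,z)=(z+\nu_{i+1}-\nu_i)\chi(z)$ is zero in our algebra. Expanding $N(z,z)$ in its Taylor series about $(u,w)$, we get
$$\dot r/r=wRr+uL/r+(z+L)(z+R)+\nu_i\nu_{i+1}+c_1.$$
Now $wr=zr-z+u$ and $u/r=z/r-z+w$. So, modulo scalars,
$$\dot r_i/r_i\equiv z\,(R_ir_i+L_i/r_i+z)=z\,(R_ir_i-R_{i+1}r_{i+1}).$$
The sum over a period telescopes.
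\endproof

\subsection{Explicit Families}

Here we prove Theorem \ref{four}. Let $n\ge6$ be even. Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k\in(0,1)$, with quarter periods $K$ and $K'$. Put $\tau=4K/n$, and define $s\in(\tau,K)$ by
\begin{equation}\label{s}
\frac{\cn s}{\cn\tau}+\frac{\dn s}{\dn\tau}=1.
\end{equation}
On $[\tau,K]$ the left side decreases from $2$ to a value less than $1$, so $s$ exists and is unique. Let $t_i=t+i\tau$ for $i$ even and $t_i=t+i\tau+s$ for $i$ odd. Our polygon has the sides
\begin{equation}\label{family}
X\sn t_i+(-1)^i\,Y\cn t_i+1=0.
\end{equation}
It is $n$-periodic. For all but finitely many $t$ mod $4K$ its sides are $n$ distinct tangents to the unit circle, so they are in general position.

We use two classical forms of the addition theorem \cite[Ch.~22]{WW}. Let $\ell(x)=(\sn x,\cn x,1)$, and let $Q_x$ be the diagonal bilinear form with entries $(\dn x,1,-\cn x)$. Then
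\begin{gather}
Q_{x-y}\big(\ell(x),\ell(y)\big)=0,\label{J1}\\
\dn x\dn y\dn(x\pm y)-k^2\cn x\cn y\cn(x\pm y)=1-k^2.\label{J2}
\end{gather}
Adding $2\sqrt{-1}\,K'$ to the argument preserves $\sn$ and negates $\cn$ and $\dn$. So if we replace $s$ by $\sigma=s+2\sqrt{-1}\,K'$ in the definition of $t_i$, the sides become $\ell(t_i)$. Put
$$\Theta=Q_\tau^{-1}Q_\sigma={\rm diag}\Big(-\frac{\dn s}{\dn\tau},\ 1,\ -\frac{\cn s}{\cn\tau}\Big).$$
This map is invertible, and Equation \ref{s} says that $\tr\Theta=0$.

\begin{lemma}
The map $\Theta$ carries each side to its normal.
\end{lemma}

\startproof
Scale the sides $\ell_i$ as in Equation \ref{four-term}. Let $x$ be the average of $t_{i-1}$ and $t_{i+1}$. Then $t_{i\pm1}=x\pm\tau$, and $x-t_i$ is $\sigma$ or $-\sigma$. By Equation \ref{J1}, the functional $Q_\tau(\,\cdot\,,\ell(x))$ vanishes on $\ell_{i-1}$, $\ell_{i+1}$ and $\Theta\ell_i$. So we can write
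$$\Theta\ell_i=\nu_ip_i\ell_{i-1}-\tilde\nu_iq_i\ell_{i+1}.$$
We must show that $\tilde\nu_i=\nu_i$. By Equation \ref{four-term}, the diagonal entries of $\Theta$ in the basis $\ell_{i-1},\ell_i,\ell_{i+1}$ are $\nu_{i-1},0,-\tilde\nu_{i+1}$. Hence $\tilde\nu_{i+1}=\nu_{i-1}$. Adding $2\tau$ to $t$ shifts the indices by $2$, so it is enough to show that $\nu_i$ does not depend on $t$.

Modulo $\ell_{i+1}$ and $\ell_{i+2}$ we have $\Theta\ell_i\equiv\nu_i\ell_i$. Write $t_{i+1}=y-d$ and $t_{i+2}=y+d$. Then $d=(\tau\mp\sigma)/2$ and $y-t_i=2\tau-d$. The functional $Q_d(\,\cdot\,,\ell(y))$ vanishes on $\ell_{i+1}$ and $\ell_{i+2}$, so
$$\nu_i=\frac{Q_d(\Theta\ell(t_i),\ell(y))}{Q_d(\ell(t_i),\ell(y))}.$$
With $\Theta=Q_\tau^{-1}Q_\sigma$, this is meromorphic in $t$ and $\sigma$, and it suffices to treat a general complex $\sigma$. In each of the pairs
$$(d,\sigma),\qquad (d,\tau),\qquad (2\tau-d,\tau)$$
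either the sum or the difference is $\pm(\tau-d)$. By Equation \ref{J2}, the entries of the three diagonal matrices $Q_dQ_\sigma$, $Q_dQ_\tau$ and $Q_{2\tau-d}Q_\tau$ satisfy one and the same nontrivial linear equation. The last two matrices are independent for general $\sigma$. Therefore
$$Q_d\Theta=\nu Q_d+\nu'Q_{2\tau-d},$$
where $\nu$ and $\nu'$ do not depend on $t$. The last term vanishes on $(\ell(t_i),\ell(y))$ by Equation \ref{J1}. Hence $\nu_i=\nu$.
\endproof

It remains to see that both parameters $k$ and $t$ survive in $M_n$. The class of the polygon determines the ratios of the eigenvalues of $\Theta$. The ratio $\cn s/\cn\tau$ is positive and analytic in $k$, and by Equation \ref{s} it tends to $0$ as $k\to0$. So it is not constant, and the eigenvalues are distinct outside a discrete set of $k$. Fix $k$ outside this set. A projective equivalence between two of our polygons preserves the circle and commutes projectively with $\Theta$, so it lies in a finite group. Hence each class arises from only finitely many $t$ mod $4K$. This proves Theorem \ref{four}.

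\end{document}
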